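\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\title[Nonnegative commutators on a lattice]{Dilated floor functions having nonnegative commutator on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias and Richman determined the positive pairs $(\alpha,\beta)$ for which
$\floor{\alpha\floor{\beta x}}\ge\floor{\beta\floor{\alpha x}}$ at every real $x$.
We solve the same problem with $x$ restricted to an arbitrary lattice $h\ZZ$. Their theorem is the case $h=1/\alpha$.
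For $h=1$ the problem is to compare the two compositions of a pair of Beatty sequences. The solutions then consist of hyperbolas and lines, the irrational points of a further family of half-lines, and infinitely many sporadic quadratic irrational points.
Reduced fractions $\alpha=p/q$ and $\beta=r/s$ give a solution on $\ZZ$ exactly when $q$ and $r$ lie in the semigroup generated by $p$ and $s$.
We also treat mixed signs on every lattice, and negative dilations on $\ZZ$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{dilated floor function} $f_\alpha(x)=\floor{\alpha x}$ changes scale by the factor $\alpha$ and then rounds down. The effect of applying two such operations in opposite orders is measured by the commutator
\[
[f_\alpha,f_\beta](x)=\floor{\alpha\floor{\beta x}}-\floor{\beta\floor{\alpha x}}.
\]
Lagarias, Murayama and Richman \cite{LMR} found the pairs for which it vanishes on $\RR$. Kulhanek, McDonough and Ponomarenko \cite{KMP} studied its zero set for other pairs. Lagarias and Richman \cite{LR1,LR2} determined the set $S$ of pairs for which it is nonnegative on $\RR$. The main result of \cite{LR1} is the following.

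\setcounter{thm}{-1}
\begin{thm}[Lagarias--Richman]\label{thm:LR}
A pair of positive numbers $(\alpha,\beta)$ belongs to $S$ if and only if $m\alpha+n\alpha/\beta=1$ for some integers $m,n\ge0$.
\end{thm}

When the input is already discrete, the commutator matters only at integers. One is then comparing the nested Beatty sequences $\floor{\alpha\floor{\beta n}}$ and $\floor{\beta\floor{\alpha n}}$, and the answer changes. For the golden ratio $\varphi$, the identities of Carlitz, Scoville and Hoggatt \cite{CSH} give $[f_\varphi,f_{\varphi^2}](n)=1$ for all $n\ge1$, although $(\varphi,\varphi^2)\notin S$. Fraenkel \cite{Fr} and Ballot \cite{Ba} obtained identities for other special algebraic parameters. Graham and O'Bryant \cite{GO} studied when two nested sequences are equal, under hypotheses of linear independence over $\QQ$. B\'enyi and \'Curgus \cite{BC} studied the range of $\floor{\alpha^2n}-\floor{\alpha\floor{\alpha n}}$. We know of no earlier classification for the commutator inequality on $\ZZ$.

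We treat the real and the integer problem together. For $h>0$ put
\[
S_h:=\{(\alpha,\beta)\in\RR^2:\ [f_\alpha,f_\beta](x)\ge0\text{ for all }x\in h\ZZ\}.
\]
If $\alpha,\beta>0$, then $f_\alpha\circ f_\beta$ is nondecreasing, while $f_\beta\circ f_\alpha$ is constant on each interval $[j/\alpha,(j+1)/\alpha)$. Hence
\begin{equation}\label{eq:special}
(\alpha,\beta)\in S\iff(\alpha,\beta)\in S_{1/\alpha}.
\end{equation}
Theorem \ref{thm:LR} thus settles one value of $h$. Our main theorem settles all of them.

\subsection{Classification theorems}

For $\alpha,\beta,h>0$ we use the coordinates
\begin{equation}\label{eq:coords}
u=\frac1\alpha,\qquad v=\beta h,\qquad w=\frac\beta\alpha .
\end{equation}
The answer is expressed through the relations
\[
(R_g)\quad \frac au+\frac bv+\frac cw=g,
\qquad\qquad
(R^{\pm})\quad \frac Au\pm\frac Bv+\frac Cw=0 .
\]
In the next theorem, a relation is said to hold if it holds for some integers $a,b,c,C$ and some positive integers $A,B,g$ subject to the stated restrictions. We write $a\bmod A$ for the least nonnegative residue.

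\begin{thm}[Positive Dilations on a Lattice]\label{thm:main}
Let $\alpha,\beta,h>0$. Then $(\alpha,\beta)\in S_h$ if and only if at least one of the following is true.
\begin{enumerate}[(i)]
\item $(R_1)$ holds with $0\le a\le u$ and $0\le b\le v$.
\item $\beta$ is irrational, and $(R^-)$ holds with $A\le u$ and $B\le v$.
\item $\beta$ is irrational, and $(R^-)$ and $(R_g)$ hold with $u<A$ or $v<B$, and with
\begin{align}
&(g-1)A\le a\le gu &&\text{if }u<A,\label{eq:c1}\\
&0\le b\le gv-(g-1)B &&\text{if }v<B,\label{eq:c2}\\
&0\le\frac{(v-B)(gu-a)+(A-u)b}{Av-Bu}\le1 &&\text{if just one of }u<A,\ v<B\text{ holds}.\label{eq:c3}
\end{align}
\item $\beta$ is irrational, and $(R^+)$ and $(R_1)$ hold with
\[
a\bmod A\le u,\qquad b\bmod B\le v,\qquad -Av\le aB-bA\le Bu .
\]
\item $w/u=r/s$ and $w/v=q/p$ are fractions in lowest terms, $d=\gcd(p,s)$ exceeds $1$, the number $wps/d$ is an integer, and each test interval of Definition \ref{def:test} contains an integer.
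\end{enumerate}
\end{thm}

\begin{defi}\label{def:test}
Let $w/u=r/s$ and $w/v=q/p$ in lowest terms, and let $d=\gcd(p,s)$. Let $t$ be the solution of $q+rt\equiv0\pmod d$ with $0\le t<d$. Put $(\xi_0,\eta_0)=(0,d)$ and $(\xi_1,\eta_1)=(1,t)$. For $l\ge1$, as long as $\eta_l>0$, put
\[
(\xi_{l+1},\eta_{l+1})=\ceil{\eta_{l-1}/\eta_l}\,(\xi_l,\eta_l)-(\xi_{l-1},\eta_{l-1}).
\]
Choose integers $j_l$ with $rj_l\equiv\xi_l\pmod s$ and $qj_l\equiv-\eta_l\pmod p$. The \emph{test intervals} are
\[
I_l=\bigl[\,w(j_l-\xi_l/r),\ w(j_l+\eta_l/q)\,\bigr].
\]
\end{defi}

Section \ref{sec:rational} shows that the $j_l$ exist and that there are at most $d+1$ test intervals. Unlike (i)--(iv), case (v) is a finite test and not a parametrization. It can occur only when $\alpha,\beta,h$ are all rational, and it is absent when $h=1/\alpha$ or $h=1$. Write $\NN=\{0,1,2,\dots\}$.

\begin{thm}[Positive Dilations on $\ZZ$]\label{thm:Z}
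Let $\alpha,\beta>0$. Then $(\alpha,\beta)\in S_1$ if and only if at least one of the following is true.
\begin{enumerate}[(a)]
\item $(1/\alpha-a)(\beta-b)\in\ZZ$ for some integers $0\le a\le1/\alpha$ and $0\le b\le\beta$.
\item $\beta$ is irrational, and $B/\alpha-A\beta\in\ZZ$ for some integers $1\le A\le1/\alpha$ and $1\le B\le\beta$.
\item $\alpha$ and $\beta$ generate the same real quadratic field, and (iii) or (iv) of Theorem \ref{thm:main} holds with $h=1$.
\end{enumerate}
In particular, if $\alpha=p/q$ and $\beta=r/s$ are in lowest terms, then
\begin{equation}\label{eq:semigroup}
(\alpha,\beta)\in S_1\iff q,\,r\in p\NN+s\NN .
\end{equation}
\end{thm}

Every $S_h$ contains the coordinate axes. The next two theorems treat the remaining sign patterns, and complete the determination of $S_1$.

\begin{thm}[Mixed Sign Dilations on a Lattice]\label{thm:mixed}
Let $h>0$.
\begin{enumerate}[(a)]
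\item If $\alpha<0<\beta$, then $(\alpha,\beta)\in S_h$.
\item If $\beta<0<\alpha$ and $\delta=|\alpha\beta|h$, then $(\alpha,\beta)\in S_h$ if and only if $(\alpha,\delta)$ and $(-\delta,\beta)$ both lie in $S$. For $h=1$ this happens exactly when $\alpha=1$ or $\alpha,\beta\in\ZZ$.
\end{enumerate}
\end{thm}

\begin{thm}[Negative Dilations on $\ZZ$]\label{thm:negative}
Let $\alpha,\beta<0$. Then $(\alpha,\beta)\in S_1$ if and only if one of the following is true, where $p,q,r,s\ge1$ and fractions are in lowest terms.
\begin{enumerate}[(a)]
\item $\alpha$ and $\beta$ are irrational, and the positive pair $(-1/\alpha,-1/\beta)$ lies in $S_1$.
\item $\alpha=-q/p$, the number $\beta$ is irrational, and $(p-1)|\beta|<1$.
\item $\alpha=-q/p$, $\beta=-s/r$, and $ps-r-s\notin p\NN+q\NN+r\NN+s\NN$.
\end{enumerate}
\end{thm}

We do not treat negative dilations for $h\ne1$.

\subsection{Failures recur with bounded gaps}

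\begin{thm}[Recurrence of Failures]\label{thm:gaps}
If $\alpha,\beta,h>0$ and $(\alpha,\beta)\notin S_h$, then every sufficiently long interval contains an integer $n$ with $[f_\alpha,f_\beta](hn)<0$.
\end{thm}

Consequently Theorems \ref{thm:main} and \ref{thm:Z} are unchanged if the inequality is required only for $n\ge1$, as is customary for Beatty sequences, or only outside a set of density zero.

\section{Main results: positive dilations}

\subsection{Relation to the real classification}

Take $h=1/\alpha$, so that $v=w$. Then $(R^\pm)$ forces $\beta=w/u$ to be rational, which excludes (ii)--(iv). Case (v) is excluded because $p=1$. The relation in (i) reads $a\alpha+(b+c)\alpha/\beta=1$. The condition $a\le u$ says that $b+c\ge0$, and one may take $b=0$. By \eqref{eq:special}, this is Theorem \ref{thm:LR}. Our proof of Theorem \ref{thm:main} does not use that theorem.

\subsection{Geometric description of $S_1$}

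For $h=1$ we have $(u,v)=(1/\alpha,\beta)$ and $w=uv$. The relations become
\begin{equation}\label{eq:h1}
av+bu+c=guv,\qquad Av\pm Bu+C=0 .
\end{equation}
In the $(u,v)$-plane, family (a) of Theorem \ref{thm:Z} consists of the lines on which $u$ or $v$ is an integer, together with the upper branches of the hyperbolas $(u-a)(v-b)=N$, for integers $a,b\ge0$ and $N\ge1$.

Family (b) consists of the irrational points on half-lines of positive rational slope. For example, it contains $(\alpha,\beta)=(1/\beta,\beta)$ for every irrational $\beta>1$. Since $[f_{2/3},f_{3/2}](3)=-1$, \emph{the set $S_1$ is not closed}. By contrast, $S$ is closed \cite{LR1,LR2}.

The following examples show that the other cases of Theorem \ref{thm:main} are needed. The first three have $h=1$.

\begin{enumerate}
\item For an integer $D\ge1$, let $u\in(0,1)$ solve $u(u+D+1)=2$, and let $v=u+D$. Case (iii) holds with $A=B=g=1$ and $(a,b,c)=(0,-1,2)$, the quotient in \eqref{eq:c3} being $(1-u)/D$. Since $u<1$ and $u(v-b)=2-(b+1)u$ is irrational for all $b\ge0$, neither (i) nor (ii) holds. This gives infinitely many sporadic points.
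\item The pair $(\alpha,\beta)=(\sqrt5-1,\varphi)$ satisfies (iii) with $(A,B,g)=(1,2,2)$ and $(a,b,c)=(1,0,1)$. Here $uv=u+\frac12$ and $v=2u$, so no relation $(R_1)$ holds at all.
\item The pair $(\alpha,\beta)=(2-\sqrt3,\,(3-\sqrt3)/2)$ satisfies (iv) with $(A,B,C)=(2,1,-5)$ and $(a,b,c)=(-1,0,3)$. No relation $(R^-)$ holds. Case (i) fails because $v<1$ and $(u-a)v=3-(a+1)v$.
\item The triple $(\alpha,\beta,h)=(2/3,2/5,15/4)$ satisfies (v), since all its test intervals have length $3/2$. Case (i) would require $2(a+b)+5c=3$ with $a,b\in\{0,1\}$, which is impossible.
\end{enumerate}

\subsection{Outline of proofs}

Section \ref{sec:mixed} disposes of mixed signs. In Section \ref{sec:criteria} we show that a positive pair lies in $S_h$ exactly when a certain subgroup of $\RR^3$ avoids a fixed tetrahedron. This is a three-dimensional version of the planar disjointness criterion of \cite[Section 5]{LR1}. The idea of passing to the closure of the subgroup is taken from \cite[Section 6]{LR1}, and is classical in the study of disjoint Beatty sequences; see \cite[Chapter 3]{Ni}.

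Integer relations among $1,1/u,1/v,1/w$ then project the tetrahedron to an interval or a polygon having no interior integer point. Two vertices of the tetrahedron belong to the subgroup, and this makes it possible to list the polygons. When $u,v,w$ are commensurable we use additivity instead. Sections \ref{sec:suff} and \ref{sec:nec} prove the two directions of Theorem \ref{thm:main}. Section \ref{sec:neg} treats negative dilations, which lead to the same tetrahedron with different boundary faces.

\section{Mixed sign dilations}\label{sec:mixed}

We use the rounding functions $\floor y_t=t\floor{y/t}$ of \cite{LR1}. They are nondecreasing in $y$. They round down to $t\ZZ$ if $t>0$, and up if $t<0$. With $y=\alpha\beta x$ we have
\[
[f_\alpha,f_\beta](x)=\floor{\floor y_\alpha}-\floor{\floor y_\beta}.
\]

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Part (a), which is already contained in \cite{LR1}, follows from $\floor y_\alpha\ge y\ge\floor y_\beta$.

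In (b) we have $\floor y_\alpha\le y\le\floor y_\beta$. So $(\alpha,\beta)\in S_h$ if and only if
\[
\floor{\floor y_\alpha}\ge\floor y\quad\text{and}\quad\floor y\ge\floor{\floor y_\beta}\qquad\text{for all }y\in\delta\ZZ .
\]
By monotonicity these conditions are equivalent, respectively, to
\[
\floor{\floor y_\alpha}\ge\floor{\floor y_\delta}\quad\text{and}\quad\floor{\floor y_{-\delta}}\ge\floor{\floor y_\beta}\qquad\text{for all }y\in\RR .
\]
They say that $(\alpha,\delta)\in S$ and $(-\delta,\beta)\in S$.

Now let $h=1$ and $(\alpha,\beta)\in S_1$. If $\alpha<1$, the commutator is negative at $x=1$, so $\alpha\ge1$. If $\alpha>1$, Theorem \ref{thm:LR} applied to $(\alpha,\delta)$ gives $m\alpha+n/|\beta|=1$. Thus $m=0$ and $\beta\in\ZZ$. The inequality at $x=1$ then gives $\alpha\beta\ge\beta\floor\alpha$, so $\alpha\in\ZZ$. Conversely, if $\alpha=1$ or $\alpha,\beta\in\ZZ$, the commutator vanishes on $\ZZ$.
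\end{proof}

\section{Disjointness criteria}\label{sec:criteria}

\subsection{Tetrahedron criterion}

For $u,v,w>0$ define
\begin{align*}
\Lambda&:=\{(uk-i,\ wj-i,\ vn-i):\ i,j,k,n\in\ZZ\}\subset\RR^3,\\
\Delta&:=\{y\in\RR^3:\ 0<y_1\le y_2\le y_3<1\}.
\end{align*}
The closure $\overline\Delta$ is the tetrahedron with vertices
\[
V_0=(0,0,0),\quad V_1=(1,1,1),\quad V_2=(0,1,1),\quad V_3=(0,0,1).
\]
The barycentric coordinates of $y$ are $1-y_3$, $y_1$, $y_2-y_1$, $y_3-y_2$. Thus $\Delta$ consists of the convex combinations giving positive weight to both $V_0$ and $V_1$. We denote its interior by $\Delta^\circ$.

\begin{prop}[Tetrahedron Criterion]\label{prop:tetra}
In the coordinates \eqref{eq:coords}, an integer $n$ satisfies $[f_\alpha,f_\beta](hn)<0$ if and only if there are integers $i,j,k$ with
\begin{equation}\label{eq:chain}
i<uk\le wj\le vn<i+1 .
\end{equation}
Hence $(\alpha,\beta)\in S_h$ if and only if $\Lambda\cap\Delta=\emptyset$.
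\end{prop}

\begin{proof}
We have $\beta hn=vn$ and $\alpha hn=vn/w$. The commutator is negative exactly when some integer $k$ satisfies $\alpha\floor{vn}<k\le\beta\floor{vn/w}$, that is,
\[
\floor{vn}<uk\le w\floor{vn/w}.
\]
This gives \eqref{eq:chain} with $i=\floor{vn}$ and $j=\floor{vn/w}$. Conversely, \eqref{eq:chain} forces $i=\floor{vn}$ and $j\le\floor{vn/w}$.
\end{proof}

\begin{lem}\label{lem:basic}
\begin{enumerate}[(a)]
\item Let $y\in\Lambda$. If $y_1=y_2\notin\ZZ$, then $w/u\in\QQ$. If $y_2=y_3\notin\ZZ$, then $w/v\in\QQ$. So $\Lambda\cap\Delta=\Lambda\cap\Delta^\circ$ when both ratios are irrational.
\item Let $\epsilon>0$. Every sufficiently long interval contains an integer $n$ for which some point $(uk-i,wj-i,vn-i)$ of $\Lambda$ has all coordinates in $(-\epsilon,\epsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the hypotheses give $uk=wj\ne0$ and $wj=vn\ne0$, respectively. In (b) it suffices that $vn$ be within $\epsilon/2$ of each of $\ZZ$, $u\ZZ$ and $w\ZZ$. Such $n$ are the return times to a neighborhood of $0$ of the rotation of $\RR^3/\ZZ^3$ by $(v,v/u,v/w)$. Return times of a torus rotation have bounded gaps.
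\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $y\in\Lambda\cap\Delta$ come from a solution of \eqref{eq:chain} with $n=n_0$. We claim that $y+y'\in\Delta$ for all sufficiently small $y'\in\Lambda$. Strict inequalities among the coordinates persist. If $y_1=y_2$, then $u\ZZ+w\ZZ$ is discrete by Lemma \ref{lem:basic}(a). This group contains $y_2'-y_1'$, which therefore vanishes. The same reasoning applies if $y_2=y_3$, and the claim follows. Hence, for small $\epsilon$, the commutator is negative at $h(n_0+n)$ for every $n$ supplied by Lemma \ref{lem:basic}(b).
\end{proof}

\subsection{Relations as linear forms}

For integers $a,b,c$ put
\[
L_{a,b,c}(y)=\frac au\,y_1+\frac cw\,y_2+\frac bv\,y_3 .
\]
The group $\Lambda$ is generated by $(u,0,0)$, $(0,w,0)$, $(0,0,v)$ and $V_1$. So the linear forms taking integer values on $\Lambda$ are exactly the $L_{a,b,c}$ for which $g=a/u+b/v+c/w$ is an integer. Let $\cR$ be the group of these forms, and $\cR_0$ the subgroup on which $g=0$. The values of $L=L_{a,b,c}$ at $V_0,V_1,V_2,V_3$ are
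\begin{equation}\label{eq:Lvalues}
0,\quad g,\quad g-\frac au,\quad\frac bv .
\end{equation}
To a relation $(R^\pm)$ we attach the form $M=L_{-A,\mp B,-C}\in\cR_0$. Its values are
\begin{equation}\label{eq:Mvalues}
0,\quad0,\quad\frac Au,\quad\mp\frac Bv .
\end{equation}

We use Kronecker's theorem in the following form \cite[Chapter VII, \S1]{Bo}: the closure of a subgroup of $\RR^n$ consists of the points at which every linear form that is integer-valued on the subgroup takes an integer value. Thus
\begin{equation}\label{eq:kronecker}
\overline\Lambda=\{y\in\RR^3:\ L(y)\in\ZZ\text{ for all }L\in\cR\}.
\end{equation}
Call a convex subset of $\RR^\rho$ \emph{free} if its interior contains no point of $\ZZ^\rho$.

\begin{lem}[Projection]\label{lem:proj}
Let $L_1,\dots,L_\rho$ be a basis of $\cR$ with $\rho\ge1$, and let $\pi=(L_1,\dots,L_\rho)$. If $\Lambda\cap\Delta^\circ=\emptyset$, then $\pi(\overline\Delta)$ is free.
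\end{lem}

\begin{proof}
A basis of a subgroup of $\ZZ^3$ is linearly independent over $\RR$. So $\pi:\RR^3\to\RR^\rho$ is onto, and it maps $\Delta^\circ$ onto the interior of $\pi(\overline\Delta)$. The open set $\Delta^\circ$ misses $\overline\Lambda$, which equals $\pi^{-1}(\ZZ^\rho)$ by \eqref{eq:kronecker}.
\end{proof}

\subsection{Free polygons}

\begin{lem}\label{lem:polygon}
Let $P\subset\RR^2$ be a convex polygon containing $(0,0)$ and $(1,0)$.
\begin{enumerate}[(a)]
\item If $P$ is free and $(X,Y)\in P$ has $Y\ne0$, then $0\le X+mY\le1$ for some $m\in\ZZ$.
\item Suppose that $P$ lies in the half-plane $Y\ge0$ and has a point with $Y>1$. Then $P$ is free if and only if $\{X:(X,1)\in P\}\subset[m,m+1]$ for some $m\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After a reflection in the $X$-axis and an integer shear, we may assume $0\le X<Y$. If $X>1$, then
\[
(1,1)=\frac{X-1}Y\,(0,0)+\frac{Y-X}Y\,(1,0)+\frac1Y\,(X,Y)
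\]
is an interior point of $P$. So $X\le1$.

(b) The line $Y=1$ meets the interior of $P$. The relative interior of the section therefore lies in the interior of $P$, which proves necessity. For sufficiency, shear so that $m=0$. Let $(X,Y)\in P$ with $Y\ge1$. If $X<0$, the segment from this point to $(0,0)$ meets the line $Y=1$ to the left of $0$. If $X>1$, the segment to $(1,0)$ meets it to the right of $1$. Hence $0\le X\le1$. An interior integer point would therefore have $Y\ge1$ and $0<X<1$, which is impossible.
\end{proof}

\begin{lem}[Sections of the Tetrahedron]\label{lem:sections}
Let $L$ be the form attached to a relation $(R_g)$.
\begin{enumerate}[(a)]
\item Let $M$ be attached to $(R^-)$, with $u<A$ or $v<B$. Then $0\le L\le1$ on $\overline\Delta\cap\{M=1\}$ if and only if \eqref{eq:c1}--\eqref{eq:c3} hold.
\item Let $M$ be attached to $(R^+)$, let $g=1$, and let $W$ be the point of the edge $V_2V_3$ with $M(W)=0$. Then $0\le L(W)\le1$ if and only if $-Av\le aB-bA\le Bu$.
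\end{enumerate}
\end{lem}

\begin{proof}
(a) The section is the convex hull of its points on those edges that join a vertex with $M>1$ to a vertex with $M\le1$. We evaluate $L$ at these points by \eqref{eq:Lvalues} and \eqref{eq:Mvalues}.

If $u<A$, the edges $V_0V_2$ and $V_1V_2$ contribute the values $(gu-a)/A<g-a/A$. Both lie in $[0,1]$ exactly when \eqref{eq:c1} holds.

If $v<B$, the edges $V_0V_3$ and $V_1V_3$ contribute $b/B<g-(gv-b)/B$. Both lie in $[0,1]$ exactly when \eqref{eq:c2} holds.

The edge $V_2V_3$ contributes when just one of $u<A$ and $v<B$ holds. Its point with $M=1$ is
\[
\frac{u(v-B)V_2+v(A-u)V_3}{Av-Bu},
\]
and the value of $L$ there is the quotient in \eqref{eq:c3}.

(b) Here $W=(BuV_2+AvV_3)/(Av+Bu)$, so $L(W)=(Bu-aB+bA)/(Av+Bu)$.
\end{proof}

\subsection{Criterion for commensurable parameters}\label{sec:rational}

Suppose that $w/u=r/s$ and $w/v=q/p$ in lowest terms, and let $d=\gcd(p,s)$. Then $d$ is coprime to $qr$. Define
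\[
\psi(k,j,n)=(rj-sk,\ pn-qj),\qquad K=\{(k,j,n)\in\RR^3:\ uk\le wj\le vn\}.
\]
The cone $K$ is the preimage under $\psi$ of the closed first quadrant. On $\ZZ^3$, the kernel of $\psi$ is generated by
\[
z_*=(rp/d,\ ps/d,\ qs/d).
\]
A point $(\xi,\eta)\in\ZZ^2$ lies in $\psi(\ZZ^3)$ exactly when the congruences $rj\equiv\xi\pmod s$ and $qj\equiv-\eta\pmod p$ have a common solution $j$. By the Chinese remainder theorem,
\begin{equation}\label{eq:Gamma}
\psi(\ZZ^3)=\Gamma:=\{(\xi,\eta)\in\ZZ^2:\ q\xi+r\eta\equiv0\pmod d\}.
\end{equation}
This lattice has index $d$ in $\ZZ^2$.

The vectors of Definition \ref{def:test} lie in $\Gamma$, so the integers $j_l$ exist. These vectors form the classical Hirzebruch--Jung subdivision of the quadrant \cite[Section 2.6]{Fu}, and they generate the monoid $\Gamma\cap\NN^2$. To see this, note that the recurrence gives
\[
0\le\eta_{l+1}<\eta_l,\qquad\xi_{l+1}\eta_l-\xi_l\eta_{l+1}=d .
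\]
So the vectors turn clockwise from the positive $\eta$-axis to the positive $\xi$-axis in at most $d$ steps, and any two consecutive ones form a basis of $\Gamma$. Every point of $\Gamma\cap\NN^2$ lies between two consecutive vectors, and is a nonnegative integer combination of them.

Call $(k,j,n)\in K\cap\ZZ^3$ \emph{good} if the interval $[uk,vn]$ contains an integer. By \eqref{eq:chain}, $\Lambda\cap\Delta=\emptyset$ exactly when all points of $K\cap\ZZ^3$ are good.

\begin{prop}[Test Interval Criterion]\label{prop:test}
In this setting, with any $d\ge1$, we have $\Lambda\cap\Delta=\emptyset$ if and only if $wps/d\in\ZZ$ and every test interval contains an integer.
\end{prop}

\begin{proof}
The intervals belonging to $\pm z_*$ are the single points $\pm wps/d$. Let $z_l\in\ZZ^3$ be the preimage of $(\xi_l,\eta_l)$ with middle coordinate $j_l$. Its interval is $I_l$. So the stated conditions say that $\pm z_*$ and all the $z_l$ are good. These points generate the monoid $K\cap\ZZ^3$, and a sum of good points is good.
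\end{proof}

\section{Positive dilations classification: Sufficiency}\label{sec:suff}

We show that each case of Theorem \ref{thm:main} implies $\Lambda\cap\Delta=\emptyset$. For (v) this is Proposition \ref{prop:test}. In cases (ii)--(iv), the ratio $w/u=\beta$ is irrational. By $(R^\pm)$ so is $w/v$, and Lemma \ref{lem:basic}(a) gives $\Lambda\cap\Delta=\Lambda\cap\Delta^\circ$. Let $L$ and $M$ be the forms attached to the given relations. They are integer-valued on $\Lambda$.

\smallskip
\emph{Case (i).} We have $L(V_0)=0$, $L(V_1)=1$ and $L(V_2),L(V_3)\in[0,1]$. Points of $\Delta$ give positive weight to $V_0$ and $V_1$. Hence $0<L<1$ on $\Delta$.

\smallskip
\emph{Case (ii).} By \eqref{eq:Mvalues}, $0<M<1$ on $\Delta^\circ$.

\smallskip
\emph{Case (iii).} The forms $L$ and $M$ are independent, since $M\ne0$ and $M(V_1)=0\ne L(V_1)$. So $\pi=(L,M)$ maps $\Delta^\circ$ onto the interior of the polygon $P=\pi(\overline\Delta)$. This polygon contains $[0,g]\times\{0\}$, lies in $Y\ge0$, and has a point with $Y>1$. By Lemmas \ref{lem:sections}(a) and \ref{lem:polygon}(b) it is free. Since $\pi(\Lambda)\subset\ZZ^2$, the group $\Lambda$ misses $\Delta^\circ$.

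\smallskip
\emph{Case (iv).} Let $W$ be as in Lemma \ref{lem:sections}(b), so that $L(W)\in[0,1]$. Replacing $L$ by $L+mM$, with $m\in\ZZ$, changes $(a,b)$ to $(a-mA,b-mB)$. It does not change the values at $V_0$, $V_1$ and $W$.

Let $y\in\Delta$ with $M(y)\ge0$. Then $y$ is a convex combination of $V_0,V_1,V_2,W$ with positive weight on the first two. Choose $m$ with $a-mA=a\bmod A$. The form $L+mM$ takes the values $0$ and $1$ at $V_0$ and $V_1$, and values in $[0,1]$ at $V_2$ and $W$. Its value at $y$ is in $(0,1)$, so $y\notin\Lambda$. If $M(y)\le0$, use $V_3$ in place of $V_2$, and choose $m$ with $b-mB=b\bmod B$. \qed

\section{Positive dilations classification: Necessity}\label{sec:nec}

\subsection{Proof of necessity in Theorem \ref{thm:main}}

Assume that $\Lambda\cap\Delta=\emptyset$. The group $\cR_0$ corresponds to the integer solutions of
\begin{equation}\label{eq:R0}
a\,\frac wu+b\,\frac wv+c=0 .
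\end{equation}
Unless both ratios are rational, $\cR_0$ has rank at most $1$. Since $\cR/\cR_0$ embeds in $\ZZ$, the rank of $\cR$ is then at most $2$. When it equals $2$, we choose a basis $L=L_{a,b,c}$, $M$ of $\cR$ in which $M$ generates $\cR_0$ and $g=L(V_1)\ge1$. By Lemma \ref{lem:proj}, the polygon $P=(L,M)(\overline\Delta)$ is free. It contains $[0,g]\times\{0\}$.

\medskip
\emph{Case 1: $w/u$ and $w/v$ are both irrational.}
In particular $\beta$ is irrational. A nonzero solution of \eqref{eq:R0} has its first two entries nonzero. So every nonzero element of $\cR_0$ is, up to sign, attached to a relation $(R^+)$ or $(R^-)$. Also $\cR\ne0$, since otherwise $\Lambda$ would be dense by \eqref{eq:kronecker}.

\smallskip
\emph{Case 1-a: $\cR$ has rank $1$.}
A generator maps $\overline\Delta$ onto a free interval containing $0$. After a change of sign, its four values \eqref{eq:Lvalues} lie in $[0,1]$. If $g=1$, this is (i). If $g=0$, it is (ii) with $A=-a$ and $B=b$.

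\smallskip
\emph{Case 1-b: $\cR$ has rank $2$, and $M$ is attached to $(R^-)$.}
If $A\le u$ and $B\le v$, then (ii) holds. Otherwise Lemma \ref{lem:polygon}(b) applies to $P$. After adding an integer multiple of $M$ to $L$, we get $0\le L\le1$ on $\overline\Delta\cap\{M=1\}$. Lemma \ref{lem:sections}(a) gives (iii).

\smallskip
\emph{Case 1-c: $\cR$ has rank $2$, and $M$ is attached to $(R^+)$.}
Now $P$ has points on both sides of the line $Y=0$. So its section by that line has no integer point in its relative interior. As the section contains $[0,g]\times\{0\}$, we have $g=1$, and the section equals $[0,1]\times\{0\}$. In particular $L(W)\in[0,1]$, and Lemma \ref{lem:sections}(b) gives $-Av\le aB-bA\le Bu$.

Apply Lemma \ref{lem:polygon}(a) to the points $(1-a/u,\,A/u)$ and $(b/v,\,-B/v)$ of $P$. It gives integers $m,m'$ with $0\le a-mA\le u$ and $0\le b-m'B\le v$. Hence (iv) holds.

\medskip
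\emph{Case 2: exactly one of $w/u$ and $w/v$ is rational.}
Suppose first that $w/v$ is rational. Then $\cR_0$ is generated by a form $M=(B/v)(y_3-y_2)$ with $B\ge1$ an integer. Let $\Phi\subset\Delta$ be the relative interior of the face $V_0V_1V_2$, on which $M$ vanishes. Since $M$ is integer-valued on $\Lambda$, a point of $\Lambda$ sufficiently near a given point of $\Phi$ has $M=0$, and so lies in $\Phi$. Therefore $\overline\Lambda\cap\Phi=\emptyset$.

By \eqref{eq:kronecker} it follows that $\cR\neq\cR_0$, so that $\cR$ has rank $2$, and that $L$ takes no integer value on $\Phi$. The set $L(\Phi)$ is the interior of the convex hull of $0$, $g$ and $g-a/u$. Hence $g=1$ and $0\le a\le u$. Now apply Lemma \ref{lem:polygon}(a) to the point $(b/v,B/v)$ of $P$. After adding an integer multiple of $M$ to $L$, we have $0\le b\le v$. This changes neither $a$ nor $g$, so (i) holds.

If instead $w/u$ is rational, then $M=(A/u)(y_2-y_1)$ with $A\ge1$. The same argument on the face $V_0V_1V_3$ gives $g=1$ and $0\le b\le v$. Lemma \ref{lem:polygon}(a), applied to $(1-a/u,A/u)$, lets us arrange $0\le a\le u$ without changing $b$ or $g$. Again (i) holds.

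\medskip
\emph{Case 3: $w/u$ and $w/v$ are both rational.}
Use the notation of Section \ref{sec:rational}. If $d>1$, Proposition \ref{prop:test} gives (v).

Let $d=1$. Then $\psi(z_0)=(0,1)$ and $\psi(z_1)=(1,0)$. So $z_*,z_0,z_1$ is a basis of $\ZZ^3$, and
\[
K=\RR z_*+\RR_{\ge0}z_0+\RR_{\ge0}z_1 .
\]
All three basis vectors are good. Choose an integer in the interval belonging to each, and extend these choices to a linear form $\ell(k,j,n)=ak+cj+bn$ with integer coefficients. The inequalities
\[
uk\le\ell(k,j,n)\le vn
\]
hold at $z_0$ and $z_1$, and with equality at $z_*$. They therefore hold throughout $K$. At the point $(1/u,1/w,1/v)$ they give $(R_1)$. At $(-1,0,0)$ they give $0\le a\le u$, and at $(0,0,1)$ they give $0\le b\le v$. So (i) holds. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Integer arguments: proof of Theorem \ref{thm:Z}}

Let $h=1$, so that $w=uv$. In case (v) we would have $v=r/s$ and $u=q/p$, and so $wps/d=qr/d$. This is not an integer, because $d>1$ is coprime to $qr$. Thus (v) does not occur.

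By \eqref{eq:h1}, relation $(R_1)$ says that $(u-a)(v-b)=ab+c$, and $(R^-)$ says that $Bu-Av=C$. So (i) and (ii) become (a) and (b). In cases (iii) and (iv), the second equation of \eqref{eq:h1} expresses $u$ as a nonconstant affine function of $v$ with rational coefficients. The first then becomes a quadratic equation for the irrational number $v$. This gives (c).

Finally let $\alpha=p/q$ and $\beta=r/s$. Only (a) can apply, and
\[
(u-a)(v-b)=\frac{(q-ap)(r-bs)}{ps}.
\]
The first factor of the numerator is coprime to $p$, and the second is coprime to $s$. So the quotient is an integer exactly when $s\mid q-ap$ and $p\mid r-bs$. The bounds in (a) say that $a$, $b$, $q-ap$ and $r-bs$ are nonnegative. This proves \eqref{eq:semigroup}. \qed

\section{Negative dilations classification}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
In this section put $u=-\alpha$, $v=-1/\beta$ and $w=uv$, and form $\Lambda$ from these numbers. It is the group attached to the positive pair $(-1/\alpha,-1/\beta)$ with $h=1$. For $k\in\ZZ$,
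\[
[f_\alpha,f_\beta](k)=\floor{u\ceil{k/v}}-\floor{\ceil{uk}/v}.
\]
This is negative exactly when $w\ceil{k/v}<vn\le\ceil{uk}$ for some integer $n$. As in Proposition \ref{prop:tetra}, it follows that $(\alpha,\beta)\notin S_1$ if and only if
\begin{equation}\label{eq:negchain}
i<uk\le wj<vn\le i+1
\end{equation}
has a solution in integers. Equivalently, $\Lambda$ meets
\[
\Delta^-:=\{y:\ 0<y_1\le y_2<y_3\le1\}.
\]

\smallskip
\emph{Case 1: $u$ and $v$ are irrational.}
We show that $\Lambda$ meets $\Delta^-$ only if it meets $\Delta^\circ$. Let $y\in\Lambda\cap\Delta^-$. By Lemma \ref{lem:basic}(a) we have $y_1<y_2$. Lemma \ref{lem:basic}(b) supplies arbitrarily small $y'\in\Lambda$ with $y_3'=vn'-i'$ and $n'\ne0$. Then $y_3'\ne0$, and after a change of sign $y_3'<0$. So $y+y'\in\Delta^\circ$.

Since $\Delta^\circ\subset\Delta^-$ and $\Lambda\cap\Delta=\Lambda\cap\Delta^\circ$, the group $\Lambda$ meets $\Delta^-$ exactly when it meets $\Delta$. Proposition \ref{prop:tetra} gives criterion (a).

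\smallskip
\emph{Case 2: $u$ is irrational and $v=r/s$.}
Choose integers $m,m'$ with $0<m-um'<1/r$. Then $(i,k,j,n)=(rm-1,\,rm',\,sm',\,sm)$ satisfies \eqref{eq:negchain}. So $(\alpha,\beta)\notin S_1$.

\smallskip
\emph{Case 3: $u=q/p$ and $v$ is irrational.}
A solution of \eqref{eq:negchain} has $uk-i\ge1/p$ and $vn-wj=v(n-uj)\ge v/p$. Hence $1+v\le p$.

Conversely, suppose that $1+v\le p$. The inequality is strict, as $v$ is irrational. Restrict $j$ and $k$ by $qj\equiv-1$ and $qk\equiv1\pmod p$. The numbers $vj-k$ are still dense in $\RR$. So we can choose $j,k$ with
\[
0<wj-uk<1-\frac{1+v}p .
\]
Put $i=(qk-1)/p$ and $n=(qj+1)/p$. Then $uk-i=1/p$ and $vn-wj=v/p$, so \eqref{eq:negchain} holds. Thus $(\alpha,\beta)\in S_1$ exactly when $v>p-1$, which is criterion (b).

\smallskip
\emph{Case 4: $u=q/p$ and $v=r/s$.}
The notation of Section \ref{sec:rational} applies. To integers $i,k,j,n$ attach
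\[
\theta=qk-pi,\qquad(\xi,\eta)=\psi(k,j,n),\qquad\theta'=s(i+1)-rn .
\]
Then \eqref{eq:negchain} says that $\theta\ge1$, $\xi\ge0$, $\eta\ge1$ and $\theta'\ge0$. Since $q\xi+r\eta=prn-qsk$, we always have
\begin{equation}\label{eq:frob}
s\theta+q\xi+r\eta+p\theta'=ps .
\end{equation}

We claim that every integer solution of \eqref{eq:frob} arises in this way. Given a solution, $d$ divides $q\xi+r\eta$. By \eqref{eq:Gamma}, $(\xi,\eta)=\psi(k,j,n)$ for some integers $k,j,n$. Equation \eqref{eq:frob} becomes
\begin{equation}\label{eq:frob2}
s(\theta-qk)=p(s-\theta'-rn).
\end{equation}
So $(\theta-qk)/(p/d)$ is an integer. Adding $z_*$ to $(k,j,n)$ changes this integer by $-qr$, which is coprime to $d$. We may therefore assume that it is divisible by $d$, that is, $\theta-qk=-pi$ with $i\in\ZZ$. Then \eqref{eq:frob2} gives $\theta'=s(i+1)-rn$, which proves the claim.

Hence \eqref{eq:negchain} is solvable exactly when $ps-s-r\in p\NN+q\NN+r\NN+s\NN$. This gives criterion (c).
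\end{proof}

\end{document}
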